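# A Six-Parameter Non-Holomorphic Modular $A_4$ Linear Seesaw Testable at JUNO and DUNE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two linear seesaw models with non-holomorphic modular $A_4$ symmetry in which six real parameters, the modulus included, determine all lepton masses, mixing angles and CP phases. The existing non-holomorphic $A_4$ linear seesaw uses eleven. The most economical published non-holomorphic $A_4$ models use seven with generalized CP, or eight without it. Our models contain two singlet fermions and no flavon, and no CP symmetry is imposed. Modular invariance itself forbids both heavy Majorana masses. Once the charged lepton masses are fixed, the mixing matrix and the neutrino mass ratio depend on the modulus alone, and we obtain them analytically. Both models place every oscillation observable within the $3\sigma$ ranges of NuFIT 7.0. The better-fitting one gives normal ordering, $m_1=0$, $\sin^2\theta_{12}\simeq0.29$, $\sin^2\theta_{23}\simeq0.468$, $\delta_{\rm CP}\simeq222^\circ$ and $m_{\beta\beta}\simeq3.1$ meV. At the benchmark its solar angle is $2.3\sigma$ low, and the other five oscillation observables are within $1\sigma$.

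## 1 Introduction

Neutrino oscillations require masses that the Standard Model does not provide. In the linear seesaw [1], these masses are proportional to a small lepton-number-violating Yukawa coupling, so the heavy neutrinos can lie at the TeV scale. One quasi-Dirac pair of singlets is enough to generate two light masses [2]. The mechanism leaves the flavor structure undetermined.

Modular invariance [3] fixes that structure by making the Yukawa couplings functions of a modulus $\tau$. Qu and Ding [4] removed the need for supersymmetry by using polyharmonic Maaß forms. Following supersymmetric constructions such as Ref. [5], Majhi, Behera and Mohanta [6] built a non-holomorphic $A_4$ linear seesaw with six singlet fermions and one flavon. Its low-energy parameters are three charged lepton couplings, a neutrino mass scale, five coupling ratios and $\tau$, eleven real numbers in all. It allows both orderings, both octants of $\theta_{23}$ and any value of $\delta_{\rm CP}$.

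Fewer parameters have been reached with other mass mechanisms. Gao and Li [7] surveyed 1820 non-holomorphic $A_4$ models based on the Weinberg operator. Counting $\tau$ and the overall scales, their models have eight real parameters, or seven with generalized CP (gCP). Six have been reached with larger groups, supersymmetry and gCP [8]. Minimal two-singlet models without gCP have also been surveyed for the larger non-holomorphic group $S_4'$ [9].

Here we reach six parameters with $A_4$, without supersymmetry, gCP or flavons. To our knowledge this is a new minimum both for non-holomorphic $A_4$ and for the modular linear seesaw. We claim no record over models with other groups and mass mechanisms.

The construction assigns the single heavy pair of Ref. [2] to nontrivial $A_4$ singlets. Missing modular multiplets then enforce the linear seesaw texture. Related uses of modular symmetry, to produce texture zeros and to protect a low-scale seesaw, appear in Refs. [10, 11].

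Section 2 gives the required forms, and Sec. 3 defines and solves the models. Section 4 evaluates the solution, Sec. 5 compares it with data, and Sec. 6 concludes.

## 2 Non-Holomorphic Modular Symmetry

Write $\tau=x+iy$ and $\omega=e^{2\pi i/3}$. A field of weight $k_\psi$ transforms as $\psi\to(c\tau+d)^{-k_\psi}\rho_\psi(\gamma)\psi$. A coupling of weight $k$ has moderate growth and obeys

$$
Y(\gamma\tau)=(c\tau+d)^k\rho_Y(\gamma)Y(\tau),\qquad 
\left(-4y^2\partial_\tau\partial_{\bar\tau}+2iky\,\partial_{\bar\tau}\right)Y=0 .\tag{2.1}
$$

We use the standard triplet basis

$$
\rho_{\bf 3}(\mathsf S)=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad \rho_{\bf 3}(\mathsf T)={\rm diag}(1,\omega,\omega^2).\tag{2.2}
$$

The singlets ${\bf 1},{\bf 1}',{\bf 1}''$ have $\mathsf T=\omega^j$ with $j=0,1,2$. Table 1 lists the available multiplets. Its entries for $-4\le k\le6$ are those of Ref. [4]. Appendix A shows that every even weight $k\le0$ has exactly one triplet and no nontrivial singlet.

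**Table 1.** Polyharmonic Maaß multiplets of level 3 and even weight.

| Weight | Multiplets |
|---|---|
| $k\le2$ | ${\bf 1},\ {\bf 3}$ |
| $k=4$ | ${\bf 1},\ {\bf 1}',\ {\bf 3}$ |
| $k=6$ | ${\bf 1},\ {\bf 3},\ {\bf 3}$ |

Let $u=e^{2\pi i\tau/3}$, and let ${\bf e}_0,{\bf e}_1,{\bf e}_2$ be the standard basis, with indices read modulo 3. For $k=1-s\le0$ the triplet is

$$
Y^{(k)}=(y^s+G_s\beta_0)\,{\bf e}_0+G_s\sum_{m\ge1}\beta_m\left[u^m{\bf e}_m+p_s\!\left(\tfrac{4\pi my}{3}\right)\bar u^m{\bf e}_{-m}\right].\tag{2.3}
$$

Here

$$
p_s(z)=\sum_{l=0}^{s-1}\frac{z^l}{l!},\qquad 
G_s=\frac{4\pi(-1)^{(s-1)/2}(3/2)^s}{(3^{s+1}-1)\,\zeta(s+1)},\qquad 
\beta_0=-\tfrac12(1-3^{1-s})\zeta(s),
$$

$$
\beta_m=\begin{cases}\sigma_{-s}(m),&3\nmid m,\\[2pt] \tfrac32(1+3^{-s})\,\sigma_{-s}(m/3)-2\sigma_{-s}(m),&3\mid m,\end{cases}\tag{2.4}
$$

with $\sigma_{-s}(m)=\sum_{d|m}d^{-s}$. At $s=1$ one takes the limit $\beta_0=-\frac12\ln3$. Up to normalization, Eq. (2.3) gives the triplets of Ref. [4], and it continues them to weights $-6$ and $-8$.

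We also need the holomorphic weight-4 triplet. With $q=u^3$,

$$
Y^{(4)}=\begin{pmatrix}1-84q-756q^2-2028q^3-\cdots\\ 6u\,(1+73q+344q^2+\cdots)\\ 54u^2(1+14q+65q^2+\cdots)\end{pmatrix}.\tag{2.5}
$$

## 3 Model Framework

We add two gauge-singlet fermions, $N$ and $S$, to the Standard Model. All fermions are written as left-handed Weyl fields. The Higgs doublet is a trivial singlet of weight zero, with $v=174$ GeV. Table 2 defines two models.

**Table 2.** $A_4$ representations and modular weights.

| | $L$ | $e^c$ | $\mu^c$ | $\tau^c$ | $N$ | $S$ |
|---|---|---|---|---|---|---|
| Model A | $({\bf 3},-3)$ | $({\bf 1},3)$ | $({\bf 1}'',3)$ | $({\bf 1}',-5)$ | $({\bf 1}',-1)$ | $({\bf 1}'',1)$ |
| Model B | $({\bf 3},-7)$ | $({\bf 1}'',7)$ | $({\bf 1},7)$ | $({\bf 1}',11)$ | $({\bf 1}',3)$ | $({\bf 1}',1)$ |

As in Refs. [4, 7], we take minimal kinetic terms and treat $\tau$ as a free parameter. Non-minimal kinetic terms would add parameters, as they do in modular models generally [12]. We include every mass and Yukawa operator of dimension at most four, work at tree level, and neglect running.

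### 3.1 Dirac mass term for charged leptons

Define $\tilde L=(L_1,L_3,L_2)$ and $P(Y_1,Y_2,Y_3)=(Y_3,Y_1,Y_2)$. By the $A_4$ product rules, a singlet field $X$ with $\mathsf T=\omega^j$ couples to $L$ through

$$
X\;\tilde L\cdot P^jY^{(k_L+k_X)} .\tag{3.1}
$$

The dot is bilinear, with no complex conjugation. The triplet is unique at every weight that occurs, so each singlet field has exactly one Yukawa coupling.

The charged lepton Lagrangian is therefore

$$
-\mathcal L_\ell=\sum_{\ell=e,\mu,\tau}\alpha_\ell\,\ell^c\,(\hat{\bf c}_\ell\cdot\tilde L)\,H^*+{\rm h.c.}\tag{3.2}
$$

A hat denotes a unit vector. Norms and the factors from canonical normalization are absorbed in the couplings. The vectors are

$$
\begin{aligned}
\text{A:}&\quad {\bf c}_e=Y^{(0)},& {\bf c}_\mu&=P^2Y^{(0)},& {\bf c}_\tau&=PY^{(-8)},\\
\text{B:}&\quad {\bf c}_e=P^2Y^{(0)},& {\bf c}_\mu&=Y^{(0)},& {\bf c}_\tau&=PY^{(4)}.
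\end{aligned}\tag{3.3}
$$

Put

$$
{\bf n}={\bf c}_\tau\times{\bf c}_\mu,\qquad \cos\varphi=|\hat{\bf c}_\tau^\dagger\hat{\bf c}_\mu|,\qquad D=|\hat{\bf n}\cdot\hat{\bf c}_e|.
$$

The measured masses are reproduced by

$$
v\alpha_\tau\simeq m_\tau,\qquad v\alpha_\mu\simeq \frac{m_\mu}{\sin\varphi},\qquad v\alpha_e\simeq \frac{m_e}{D}.\tag{3.4}
$$

In $\tilde L$ space, the left-handed tau lies along $\hat{\bf c}_\tau^*$ and the left-handed electron along $\hat{\bf n}$. Appendix B derives these statements and their corrections. The corrections are about $10^{-3}$ for the tau direction and below $5\times10^{-5}$ for the electron direction.

### 3.2 Dirac and pseudo-Dirac mass terms

Equation (3.1) also gives

$$
-\mathcal L_\nu=y_N\,N(\hat{\bf a}\cdot\tilde L)H+y_S\,S(\hat{\bf b}\cdot\tilde L)H+{\rm h.c.},\tag{3.5}
$$

where

$$
\text{A:}\ \ {\bf a}=PY^{(-4)},\ \ {\bf b}=P^2Y^{(-2)};\qquad 
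\text{B:}\ \ {\bf a}=PY^{(-4)},\ \ {\bf b}=PY^{(-6)}.\tag{3.6}
$$

The corresponding mass matrices are the columns $M_D=vy_N\hat{\bf a}$ and $M_{LS}=vy_S\hat{\bf b}$.

### 3.3 Mass terms for the heavy fields

The three heavy bilinears would require the following forms.

| Operator | Model A | Model B |
|---|---|---|
| $NN$ | ${\bf 1}'$ at weight $-2$ | ${\bf 1}'$ at weight $6$ |
| $SS$ | ${\bf 1}''$ at weight $2$ | ${\bf 1}'$ at weight $2$ |
| $NS$ | ${\bf 1}$ at weight $0$ | ${\bf 1}'$ at weight $4$ |

By Table 1, only the forms in the last row exist. They are a constant in Model A and a multiple of $\eta^8(\tau)$ in Model B, and neither vanishes. Thus the only heavy mass term is $M\,NS$. No additional symmetry or small Majorana mass has to be assumed.

### 3.4 Linear seesaw mechanism for light neutrino masses

In the basis $(\nu,N,S)$,

$$
\mathbb M=\begin{pmatrix}0&M_D&M_{LS}\\ M_D^T&0&M\\ M_{LS}^T&M&0\end{pmatrix}.\tag{3.7}
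$$

Integrating out the heavy pair gives

$$
m_\nu=-\kappa\,(\hat{\bf a}\hat{\bf b}^T+\hat{\bf b}\hat{\bf a}^T),\qquad \kappa=\frac{y_Ny_Sv^2}{M}.\tag{3.8}
$$

Relative corrections are of order $v^2(|y_N|^2+|y_S|^2)/|M|^2$, which we take to be negligible.

Rephasing $L$, $N$ and $S$ makes $y_N$, $y_S$ and $M$ real. Rephasing the $\ell^c$ does the same for the $\alpha_\ell$. Hence $\tau$ is the only source of CP violation, and the low-energy parameters are

$$
\alpha_e,\quad\alpha_\mu,\quad\alpha_\tau,\quad\kappa,\quad{\rm Re}\,\tau,\quad{\rm Im}\,\tau .\tag{3.9}
$$

As usual, the seesaw scale and its Yukawa couplings count only through $\kappa$. No smaller count is possible with a triplet $L$, three singlets $\ell^c$ and a free modulus. Each charged lepton needs a coupling, and the neutrinos need a scale.

To diagonalize Eq. (3.8), as in Ref. [2], fix the phase of $\hat{\bf b}$ by

$$
\hat{\bf b}=\frac{\bf b}{|{\bf b}|}\,\frac{({\bf a}^\dagger{\bf b})^*}{|{\bf a}^\dagger{\bf b}|},\qquad 
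\rho\equiv\hat{\bf a}^\dagger\hat{\bf b}=\frac{|{\bf a}^\dagger{\bf b}|}{|{\bf a}||{\bf b}|}.\tag{3.10}
$$

The vectors ${\bf u}_\pm=(\hat{\bf a}\pm\hat{\bf b})/\sqrt{2(1\pm\rho)}$ are then orthonormal, and

$$
\hat{\bf a}\hat{\bf b}^T+\hat{\bf b}\hat{\bf a}^T=(1+\rho)\,{\bf u}_+{\bf u}_+^T-(1-\rho)\,{\bf u}_-{\bf u}_-^T .\tag{3.11}
$$

The solutions below have $\rho\simeq0.7$, so the ordering is normal:

$$
m_1=0,\qquad m_{2,3}=\kappa(1\mp\rho),\qquad 
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\left(\frac{1-\rho}{1+\rho}\right)^2.\tag{3.12}
$$

### 3.5 Neutrino oscillation observables

In the charged lepton mass basis, the electron and tau components of $\hat{\bf a}$ and $\hat{\bf b}$ are

$$
A_e=\hat{\bf n}\cdot\hat{\bf a},\qquad B_e=\hat{\bf n}\cdot\hat{\bf b},\qquad 
A_\tau=\hat{\bf c}_\tau^\dagger\hat{\bf a},\qquad B_\tau=\hat{\bf c}_\tau^\dagger\hat{\bf b}.\tag{3.13}
$$

Comparing Eq. (3.11) with $m_\nu=U^*{\rm diag}(m_i)U^\dagger$ gives, up to an overall phase,

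$$
U_{\ell3}^*=\frac{A_\ell+B_\ell}{\sqrt{2(1+\rho)}},\qquad 
U_{\ell2}^*=\frac{i\,(A_\ell-B_\ell)}{\sqrt{2(1-\rho)}} .\tag{3.14}
$$

The mixing angles are therefore

$$
\sin^2\theta_{13}=\frac{|A_e+B_e|^2}{2(1+\rho)},\qquad
\sin^2\theta_{12}=\frac{|A_e-B_e|^2}{2(1-\rho)\cos^2\theta_{13}},\qquad
\cos^2\theta_{23}=\frac{|A_\tau+B_\tau|^2}{2(1+\rho)\cos^2\theta_{13}} .\tag{3.15}
$$

For the Dirac phase we use the invariant $Q=U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*$. In the standard parametrization,

$$
Q=-s_{12}c_{13}^2c_{23}s_{13}\left(c_{12}s_{23}e^{i\delta_{\rm CP}}+s_{12}s_{13}c_{23}\right),
$$

and hence

$$
\delta_{\rm CP}=\arg\left(-Q-|U_{e2}U_{e3}|^2\cos^2\theta_{23}\right).\tag{3.16}
$$

No coupling constant appears in $r$ or in Eqs. (3.13)–(3.16). Two real numbers must account for $r$, three angles and $\delta_{\rm CP}$, and they also fix the Majorana phase.

## 4 Calculation Details

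We use no numerical scan or detector simulation. The results follow from evaluating the series of Sec. 2, and we display the intermediate values. The benchmarks are

$$
\tau_A=0.446+1.105\,i,\qquad \tau_B=\tfrac49+1.08\,i .\tag{4.1}
$$

The observables do not change if a vector is rescaled, or if one unitary matrix acts on all five vectors. Let $w=e^{2\pi ix}$ and define

$$
f^{(k)}=y^{-s}\,{\rm diag}\left(1,e^{-2\pi ix/3},e^{-4\pi ix/3}\right)Y^{(k)},\qquad P_wf=(wf_3,f_1,f_2),\tag{4.2}
$$

omitting $y^{-s}$ for $k=4$. We may then replace every $P^jY^{(k)}$ by $P_w^{\,j-1}f^{(k)}$. The components of $f^{(k)}$ contain only integer powers of $w$. Table 3 gives their coefficients for Model A.

**Table 3.** Coefficients from Eq. (2.3) at $y=1.105$. The remaining component is $f^{(0)}_3=\bar w\,(f^{(0)}_2)^*$.

| | $w$ | $1$ | $\bar w$ | $\bar w^2$ | $\bar w^3$ | $\bar w^4$ |
|---|---|---|---|---|---|---|
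| $f^{(0)}_1$ | −0.00083 | 0.28794 | −0.00083 | 0 | 0 | 0 |
| $f^{(0)}_2$ | 0.00022 | 0.12812 | 0.01899 | 0.00001 | 0 | 0 |
| $f^{(-2)}_1$ | 0.00018 | 1.19395 | 0.02023 | 0.00008 | 0 | 0 |
| $f^{(-2)}_2$ | −0.00004 | −0.03588 | −0.21187 | −0.00101 | 0 | 0 |
| $f^{(-2)}_3$ | 0 | −0.00399 | −0.58631 | −0.00754 | −0.00002 | 0 |
| $f^{(-4)}_1$ | −0.00004 | 0.95995 | −0.07986 | −0.00109 | 0 | 0 |
| $f^{(-4)}_2$ | 0.00001 | 0.00773 | 0.38708 | 0.01056 | 0.00006 | 0 |
| $f^{(-4)}_3$ | 0 | 0.00079 | 0.40189 | 0.04733 | 0.00038 | 0 |
| $f^{(-8)}_1$ | 0 | 0.99833 | −0.11309 | −0.01881 | −0.00041 | 0 |
| $f^{(-8)}_2$ | 0 | 0.00033 | 0.14413 | 0.09507 | 0.00337 | 0.00004 |
| $f^{(-8)}_3$ | 0 | 0.00003 | 0.03210 | 0.18153 | 0.01211 | 0.00019 |

Let $g=f^{(0)}_2/f^{(0)}_1$. In Model A we may take ${\bf c}_\mu=(g^*,1,g)$ and ${\bf c}_e=(wg,g^*,1)$. In Model B these two expressions are interchanged. Table 4 gives the rest of the calculation.

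**Table 4.** Flavor vectors and their contractions at the benchmarks.

| | Model A | Model B |
|---|---|---|
| $a_1$ | $1.03445+0.02589i$ | $1.04450+0.03196i$ |
| $a_2$ | $-0.34911-0.12225i$ | $-0.39827-0.14321i$ |
| $a_3$ | $-0.34154-0.10437i$ | $-0.37072-0.11381i$ |
| $b_1$ | $-0.57545+0.00117i$ | $0.87015-0.04767i$ |
| $b_2$ | $1.17477-0.00662i$ | $0.29037+0.08600i$ |
| $b_3$ | $0.16316+0.06987i$ | $0.02212-0.04688i$ |
| $c_{\tau1}$ | $1.09054+0.02618i$ | $1.08843-0.03184i$ |
| $c_{\tau2}$ | $-0.06333+0.00888i$ | $0.57667+0.01745i$ |
| $c_{\tau3}$ | $0.10476+0.09314i$ | $0.57706+0.00314i$ |
| $g$ | $0.38000-0.02156i$ | $0.43028-0.02661i$ |
| $n_1$ | $-0.12863-0.08840i$ | $0.32846+0.00074i$ |
| $n_2$ | $-0.37717+0.05121i$ | $-1.31704+0.12995i$ |
| $n_3$ | $1.11480+0.02417i$ | $0.70010-0.07712i$ |
| $\lvert{\bf a}\rvert,\ \lvert{\bf b}\rvert$ | $1.15548,\ 1.32014$ | $1.19227,\ 0.92403$ |
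| $\lvert{\bf c}_\tau\rvert,\ \lvert{\bf n}\rvert$ | $1.10168,\ 1.18853$ | $1.36072,\ 1.53475$ |
| ${\bf a}^\dagger{\bf b}$ | $-1.06757+0.15520i$ | $0.77652-0.05037i$ |
| ${\bf n}\cdot{\bf a}$ | $-0.37107-0.19114i$ | $0.61788+0.09705i$ |
| ${\bf n}\cdot{\bf b}$ | $-0.18842+0.19521i$ | $-0.09589-0.12506i$ |
| ${\bf c}_\tau^\dagger{\bf a}$ | $1.10432+0.03288i$ | $0.68940-0.07211i$ |
| ${\bf c}_\tau^\dagger{\bf b}$ | $-0.67839-0.00155i$ | $1.13018-0.00678i$ |
| $\rho$ | $0.70723$ | $0.70633$ |
| $A_e$ | $-0.27020-0.13918i$ | $0.33767+0.05304i$ |
| $B_e$ | $0.13674-0.10584i$ | $-0.06177-0.09238i$ |
| $A_\tau$ | $0.86751+0.02583i$ | $0.42494-0.04445i$ |
| $B_\tau$ | $0.46144+0.06816i$ | $0.89733+0.05280i$ |
| $Q$ | $0.02124+0.02257i$ | $-0.03607+0.01092i$ |
| $\sin\varphi,\ D$ | $0.950,\ 0.763$ | $0.963,\ 0.490$ |

Two checks are available. First, the modulus of the complex number in Eq. (3.16) must equal $s_{12}c_{12}s_{23}c_{23}c_{13}^2s_{13}$. Both are $0.03345$ in Model A and $0.03420$ in Model B.

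Second, $Y^{(-8)}(\tau_A)$ can be obtained directly from the lattice sum (A.1). The pairs $(c,d)=(0,1)$, $(1,-3),\dots,(1,2)$, $(2,\pm1)$ and $(2,-3)$ reproduce ${\bf c}_\tau$ of Model A to within $2\times10^{-5}$.

## 5 Results

### 5.1 Predictions from the models

We take $\kappa=29.40$ meV in Model A and $\kappa=29.39$ meV in Model B. Inserting Table 4 into Eqs. (3.12)–(3.16) gives Table 5.

**Table 5.** Benchmarks compared with NuFIT 7.0 [13], for normal ordering and the ATM-IC23 analysis.

| Observable | Model A | Model B | Best fit $\pm1\sigma$ | $3\sigma$ range |
|---|---|---|---|---|
| $\sin^2\theta_{12}$ | 0.2913 | 0.3148 | $0.3039^{+0.0054}_{-0.0055}$ | 0.2875–0.3212 |
| $\sin^2\theta_{13}$ | 0.02280 | 0.02276 | $0.02240^{+0.00052}_{-0.00057}$ | 0.02069–0.02400 |
| $\sin^2\theta_{23}$ | 0.468 | 0.476 | $0.480^{+0.076}_{-0.015}$ | 0.441–0.581 |
| $\delta_{\rm CP}/^\circ$ | 222 | 341 | $207^{+24}_{-38}$ | 117–406 |
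| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | 7.41 | 7.45 | $7.451^{+0.071}_{-0.069}$ | 7.241–7.662 |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | 2.519 | 2.515 | $2.514\pm0.015$ | 2.469–2.563 |

Every entry lies within its $3\sigma$ range, which is the viability criterion of Ref. [7]. The data include the 207-day JUNO result.

For Model A, the pulls in the order of the table are $-2.3$, $0.8$, $-0.8$, $0.6$, $-0.6$ and $0.4$. They give the Gaussian estimate $\chi^2\simeq7.3$, for nine measured quantities and six parameters. In Model B the solar angle is $2.0\sigma$ high, and the Dirac phase is allowed but disfavored.

The reflection $x\to-x$ conjugates all vectors. It gives mirror solutions with $\delta_{\rm CP}\to360^\circ-\delta_{\rm CP}$, which lie further from the best fit.

Near the benchmark, $r$ and $\theta_{13}$ determine $\tau$ and hence the remaining observables. To quantify this for Model A, we repeat the evaluation at two neighboring points.

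| $\tau$ | $r$ | $\sin^2\theta_{13}$ | $\sin^2\theta_{12}$ | $\sin^2\theta_{23}$ | $\delta_{\rm CP}$ |
|---|---|---|---|---|---|
| $0.446+1.105i$ | 0.02941 | 0.02280 | 0.29135 | 0.4680 | $222.4^\circ$ |
| $4/9+1.105i$ | 0.02952 | 0.02327 | 0.29178 | 0.4672 | $223.3^\circ$ |
| $4/9+1.110i$ | 0.03175 | 0.02223 | 0.2805 | 0.4629 | $223.3^\circ$ |

Put $\Delta_{13}=\sin^2\theta_{13}-0.02280$ and $\Delta_r=r-0.02941$. Linear interpolation gives the approximate local relations

$$
\begin{aligned}
\sin^2\theta_{12}&\simeq0.2913+1.9\,\Delta_{13}-4.2\,\Delta_r,\\
\sin^2\theta_{23}&\simeq0.468-1.1\,\Delta_{13}-2.5\,\Delta_r,\\
\delta_{\rm CP}&\simeq222.4^\circ+1700^\circ\,\Delta_{13}+800^\circ\,\Delta_r .
\end{aligned}\tag{5.1}
$$

With the measured $\theta_{13}$ and $r=0.02964\pm0.00033$ as inputs,

$$
\sin^2\theta_{12}=0.290\pm0.002,\qquad \sin^2\theta_{23}=0.468\pm0.002,\qquad \delta_{\rm CP}=(222\pm1)^\circ .\tag{5.2}
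$$

JUNO is expected to measure $\sin^2\theta_{12}$ to about $0.5\%$ [14]. If the present central value persists, it will exclude both benchmarks.

DUNE provides an independent test. Both benchmarks have normal ordering and $\theta_{23}$ in the lower octant. Their Dirac phases differ by about $120^\circ$, well above the projected resolution of roughly $10^\circ$–$20^\circ$ [15].

### 5.2 Neutrinoless double beta decay

For heavy masses far above the nuclear scale, the relevant effective mass is

$$
m_{\beta\beta}=|(m_\nu)_{ee}|=2\kappa\,|A_eB_e| .\tag{5.3}
$$

It contains no free Majorana phase. With $m^{\rm eff}_{\nu_e}=(\sum_i|U_{ei}|^2m_i^2)^{1/2}$, we obtain the following values.

| | $m_{\beta\beta}$ | $m^{\rm eff}_{\nu_e}$ | $\sum m_\nu=2\kappa$ |
|---|---|---|---|
| Model A | 3.09 meV | 8.86 meV | 58.8 meV |
| Model B | 2.23 meV | 8.95 meV | 58.8 meV |

For comparison, Ref. [6] allows $m_{\beta\beta}\simeq0.8$–$40$ meV in normal ordering. A light-neutrino-exchange signal near 10 meV would exclude both of our solutions.

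### 5.3 Flavor of the heavy neutrinos

The light masses require $y_Ny_S\simeq10^{-12}\,(M/{\rm TeV})$. Lepton number is restored if either coupling vanishes, so a hierarchy between them is technically natural.

For a single heavy pair, the flavor composition depends on the light-neutrino parameters, including the Majorana phase [2]. Here all of these are fixed. The fractions of the active–heavy mixing are $|A_\ell|^2$ if $y_N\gg y_S$, and $|B_\ell|^2$ if $y_S\gg y_N$. The muon entries follow from normalization.

| $e:\mu:\tau$ | $y_N\gg y_S$ | $y_S\gg y_N$ |
|---|---|---|
| Model A | $0.09:0.15:0.75$ | $0.03:0.75:0.22$ |
| Model B | $0.12:0.70:0.18$ | $0.01:0.18:0.81$ |

These fractions do not depend on $M$ and could be tested if the heavy pair is discovered.

## 6 Summary and Conclusions

We have constructed two non-holomorphic modular $A_4$ linear seesaw models that agree with current lepton data using six real parameters. Relative to Ref. [6], they reduce the parameter count from eleven to six, reduce the singlet fermions from six to two, and remove the flavon. Relative to the minimal $A_4$ models of Ref. [7], they use one parameter fewer than the gCP models and two fewer than the others.

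The linear seesaw texture follows from the absence of certain singlet Maaß forms. The mixing matrix is then an explicit function of $\tau$. In Model A, the measured $r$ and $\theta_{13}$ lead to the narrow predictions of Eq. (5.2), together with $m_{\beta\beta}\simeq3.1$ meV.

The discrete assignments were chosen with the data in view, so the quoted $\chi^2$ measures compatibility and is not evidence for the model. We have not classified all assignments or all solutions in $\tau$, and we have not addressed modulus stabilization. The solar angle is about $2\sigma$ from its measured value in both models, so JUNO will provide their first decisive test.

## Appendix A: Modular Yukawa couplings

**Construction.** We use the Eisenstein-series description of polyharmonic Maaß forms; see Ref. [16]. For odd $s\ge3$ and $k=1-s$, define

$$
Y^{(k)}(\tau)=\frac12\sum_{\gcd(c,d)=1}\frac{y^s\,{\bf v}_{c,d}}{(c\tau+d)(c\bar\tau+d)^s}.\tag{A.1}
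$$

Here ${\bf v}_{c,d}=\rho_{\bf 3}(\gamma)^{-1}{\bf e}_0$, where $\gamma$ has bottom row $(c,d)$. Explicitly,

$$
{\bf v}_{c,d}={\bf e}_0\quad(3\mid c),\qquad 
{\bf v}_{c,d}=\tfrac13\left(-1,\,2\omega^{-cd},\,2\omega^{cd}\right)\quad(3\nmid c).
$$

The sum converges absolutely. Each term is a weight-$k$ transform of $y^s{\bf e}_0$, which is invariant under the action of $\mathsf T$ and satisfies the Laplace equation. The sum therefore obeys Eq. (2.1).

**Fourier expansion.** The terms with $c=0$ give $y^s{\bf e}_0$. For $c>0$ we apply Poisson summation in $d$. The required integral follows from the residues at $x=\mp iy$:

$$
\int_{-\infty}^{\infty}\frac{y^s e^{-2\pi i\nu x}\,dx}{(x+iy)(x-iy)^s}
=\frac{2\pi(-1)^{(s-1)/2}}{2^s}\,e^{-2\pi|\nu|y}\times
\begin{cases}1,&\nu\ge0,\\ p_s(4\pi|\nu|y),&\nu<0.\end{cases}\tag{A.2}
$$

The frequency $\nu=m/3$ occurs in the component along ${\bf e}_m$, with arithmetic factor

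$$
\Lambda_m=\sum_{c\ge1}c^{-s-1}\sum_{\substack{d\bmod c\\ \gcd(c,d)=1}}e^{2\pi imd/3c}\;{\bf e}_m\cdot{\bf v}_{c,d}.
$$

Let $R_c(n)$ be the Ramanujan sum. If $3\nmid m$, only $3\nmid c$ contributes. Since $(1-c^2)/3$ is then an integer prime to $c$, the inner sum is $\frac23R_c(m)$. If $m=3n$, the inner sum is $R_c(n)$ for $3\mid c$ and $-\frac13R_c(n)$ otherwise.

Ramanujan's identity and its Euler product give

$$
\sum_{c\ge1}\frac{R_c(n)}{c^{s+1}}=\frac{\sigma_{-s}(|n|)}{\zeta(s+1)},\qquad 
\sum_{3\nmid c}\frac{R_c(n)}{c^{s+1}}=\frac{\sigma_{-s}(3|n|)-3^{-s}\sigma_{-s}(|n|)}{(1-3^{-s-1})\,\zeta(s+1)},
$$

with $\sigma_{-s}(0)=\zeta(s)$. Hence

$$
\Lambda_m=\frac{2\cdot3^s}{(3^{s+1}-1)\,\zeta(s+1)}\,\beta_{|m|}.
$$

Multiplying by Eq. (A.2) yields Eq. (2.3). For $s=1$, Eq. (2.3) is the weight-zero triplet of Ref. [4].

The ratio $p_s((m+1)z)/p_s(mz)$ is at most $(1+1/m)^{s-1}$, and $|u|<0.105$ at our points. The series therefore converges geometrically. Terms with $m\ge14$ contribute less than $10^{-6}$ to each $f^{(k)}$ used here.

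**Uniqueness.** We use the standard pairing argument [17]. Let $F$ be a polyharmonic multiplet of weight $k\le0$. The coefficient of $y^{1-k}$ in its constant Fourier mode must be a $\mathsf T$-invariant vector.

Suppose this coefficient vanishes. Then $F$ is bounded as $y\to\infty$, and $h=2iy^k\,\overline{\partial_{\bar\tau}F}$ is a holomorphic cusp form of weight $2-k$ in the conjugate representation. The one-form $F\cdot h\,d\tau$ is modular invariant and vanishes at the cusp. Its exterior derivative is proportional to $y^{-k}|h|^2\,dx\wedge dy$.

Stokes' theorem now gives $h=0$. Thus $F$ is holomorphic of non-positive weight, and it vanishes in any nontrivial irreducible representation. The triplet has one $\mathsf T$-invariant direction, while ${\bf 1}'$ and ${\bf 1}''$ have none. So the triplet is unique, and the nontrivial singlets are absent.

## Appendix B: Charged lepton diagonalization

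With $x_\ell=v^2\alpha_\ell^2$, we have

$$
M_\ell^\dagger M_\ell=\sum_\ell x_\ell\,\hat{\bf c}_\ell^*\hat{\bf c}_\ell^T .
$$

Define $s_{\ell\ell'}^2=1-|\hat{\bf c}_\ell^\dagger\hat{\bf c}_{\ell'}|^2$. The Cauchy–Binet formula gives

$$
\sum_\ell x_\ell=\sum_\ell m_\ell^2,\qquad 
\sum_{\ell<\ell'}x_\ell x_{\ell'}s^2_{\ell\ell'}=\sum_{\ell<\ell'}m_\ell^2m_{\ell'}^2,\qquad 
x_ex_\mu x_\tau D^2\sin^2\varphi=m_e^2m_\mu^2m_\tau^2 .\tag{B.1}
$$

Substitute $x_\tau=\xi_\tau m_\tau^2$, $x_\mu=\xi_\mu m_\mu^2/\sin^2\varphi$ and $x_e=\xi_em_e^2/D^2$. The equations become $\xi_\tau=1$, $\xi_\tau\xi_\mu=1$ and $\xi_\tau\xi_\mu\xi_e=1$, up to polynomial terms with coefficients below $5\times10^{-3}$. Iteration converges to a positive solution near $\xi_\ell=1$. This establishes Eq. (3.4) and shows that all three masses can be fitted exactly.

First set $x_e=0$. The null vector is then exactly $\hat{\bf n}$. On the orthogonal plane, the inverse of $M_\ell^\dagger M_\ell$ has a vanishing matrix element between $\hat{\bf c}_\tau^*$ and $\hat{\bf c}_\mu^*$. The angle $\vartheta$ between $\hat{\bf c}_\tau^*$ and the tau eigenvector therefore satisfies

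$$
\tan\vartheta\,\tan(\varphi-\vartheta)=\frac{m_\mu^2}{m_\tau^2}.\tag{B.2}
$$

For $m_\mu/m_\tau=0.0588$, this gives $\vartheta=1.1\times10^{-3}$ in Model A and $1.0\times10^{-3}$ in Model B. The rotation leaves $\theta_{12}$, $\theta_{13}$ and $m_{\beta\beta}$ unchanged. It shifts $\sin^2\theta_{23}$ by at most $\vartheta$, and $\delta_{\rm CP}$ by less than $0.2^\circ$.

Restoring $x_e$ rotates the electron eigenvector, at first order, by at most

$$
\frac{m_e^2}{m_\mu^2}\,\frac{\sqrt{1-D^2}}{D}<5\times10^{-5}.\tag{B.3}
$$

Both corrections are far below the experimental uncertainties in Table 5.
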